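\documentclass{amsart}

\usepackage{fullpage,amsmath,amsfonts}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\soc}{soc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Exact products, projectives and the successive dimension}
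\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a locally noetherian Grothendieck category has exact products if and only if it has enough projectives. This settles the locally noetherian case of a problem of Cuadra and Simson. The projectives cannot in general be chosen finitely generated, which answers the remaining one of three questions of Djament.
In fact, the equivalence holds in every locally finitely generated Grothendieck category whose finitely generated objects have Krull dimension. It also holds in Gabriel dimension zero, and it fails in Gabriel dimension one.
As a consequence, every idempotent ideal of a right noetherian ring is the trace of a projective right module.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck proves in \cite[Section~1.10]{Tohoku} that the abelian categories that now bear his name have enough injectives. Projectives are another matter. A projective generator forces products to be exact (this is the axiom AB4$^*$), and products of sheaves seldom are. What exactness of products gives in return is something weaker than a projective generator: each object is the codomain of a {\em projective effacement}, an epimorphism that factors through every other epimorphism onto that object. So it is a map, rather than an object, that behaves projectively, and one would like to know when such a map factors through a projective object.

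This is a question about idempotent ideals. The essential subtoposes, or {\em levels}, of a presheaf topos correspond to the idempotent ideals of its site \cite{KellyLawvere89}, and the additive counterpart of this fact is even older. An idempotent ideal $I$ of a ring $R$ determines a Gabriel quotient
\[ \calG_I = \Mod R \,/\, \Mod (R/I) \]
of the category of right $R$-modules, and the quotient functor has adjoints on both sides. Roos showed that the categories of this form are the Grothendieck categories that satisfy AB4$^*$ and AB6 \cite{Roos65}. They need not have any non-zero projective; the maximal ideal of a non-discrete valuation ring of rank one gives an example \cite{Roos06}. That example has no non-zero finitely generated objects either, so it was natural to expect that some finiteness condition would restore the projectives.

Cuadra and Simson asked in \cite[Open Problems~2.9]{CuadraSimson} whether a locally finitely presented Grothendieck category with enough flat objects must have enough projectives. Djament asked whether a Grothendieck category with exact products must be generated by finitely generated projectives, provided that it is locally finitely generated, or locally coherent, or locally noetherian. (We take Djament's questions from the introduction of \cite{MPSV}.) Martini, Parra, Saor\'\i n and Virili prove in \cite{MPSV} that, in the locally finitely presented case, having enough flat objects is the same as having exact products. They give a locally coherent counterexample, which disposes of the general problem of Cuadra and Simson and of two of Djament's questions, and they record that the locally noetherian question remains open.

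Several positive results are known. Exact products imply enough projectives for the locally finitely presented categories $\calG_I$ with $R$ commutative, and for the locally finitely presented categories whose finitely presented objects have semiregular endomorphism rings, such as the locally finite ones \cite{MPSV}. The implication also holds for quasi-coherent sheaves on a noetherian scheme with an ample family \cite{Kanda}, and for discrete modules over a profinite group \cite{ChirvasituKanda}. Closest to our subject is a theorem of Whitehead \cite{Whitehead}: an idempotent ideal that is finitely generated as a {\em left} ideal is the trace of a projective {\em right} module. It produces enough projectives in $\calG_I$ when $R$ is left noetherian, whereas what makes $\calG_I$ locally noetherian is a chain condition on the right.

We prove that {\em every locally noetherian Grothendieck category with exact products has enough projectives}. So the problem of Cuadra and Simson has an affirmative answer for these categories. Djament's stronger requirement fails, for a much simpler reason: such a category may have no non-zero finitely generated projective.

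The proof has parallels in Menni's work on levels of presheaf toposes \cite{Menni}. There, the skeleton determined by an idempotent ideal is described by a coend and need not be monic. Menni replaces it by its image, which consists of the elements generated by the ideal. When the site has split-epi/mono factorizations he then identifies certain levels with subcategories closed under subobjects, and passes from each such subcategory to a `successor'. We too work with the subobject generated by an ideal, and we too climb from a subcategory closed under subobjects to its successor. The difference is that noetherian objects do not supply the splittings. What replaces them is the observation that a certain endomorphism, which one would like to split, lowers the successive dimension of everything that the ideal does not generate. In the additive setting the iterated successor is the classical Krull dimension \cite{Gabriel, RentschlerGabriel, GordonRobson}. 

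In Section~\ref{SecProjectiveMaps} we recall the idempotent ideal of projective maps. In Section~\ref{SecFixed} we single out the maps that are fixed by a projective endomorphism, and we show that there are enough projectives exactly when these maps generate every object. The main point of that section is that, modulo the part so generated, ${1-a}$ is monic for every projective endomorphism $a$. In Section~\ref{SecSuccessor} we discuss the successor of a Serre subcategory and prove that a map which annihilates a monic endomorphism lowers dimension. The two facts are combined in Section~\ref{SecMain}, where Theorem~\ref{ThmMain} is proved for all locally finitely generated categories whose finitely generated objects have Krull dimension. Section~\ref{SecRings} contains the consequence for idempotent ideals of rings. The examples in Section~\ref{SecExamples} answer Djament's question and show that Krull dimension cannot be replaced by Gabriel dimension.

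\section{The ideal of projective maps}
\label{SecProjectiveMaps}

An object of a Grothendieck category is {\em finitely generated} if, whenever it is the sum of a directed family of subobjects, it equals one of them. Quotients and finite sums of finitely generated objects are finitely generated. The category is {\em locally finitely generated} if every object is the sum of its finitely generated subobjects. It is {\em locally noetherian} if, moreover, the finitely generated objects are noetherian.

Fix a locally finitely generated Grothendieck category $\calG$ and let $\calA$ be the full subcategory of finitely generated objects. Each object of $\calA$ is a quotient of a finite power of a generator, so $\calA$ is essentially small. For a map ${u : X \rightarrow Y}$ and a subobject $V$ of $X$ we write ${u(V)}$ for the image of $V$.

Two consequences of the definitions will be used without comment. First, a finitely generated subobject of a directed sum of subobjects is contained in one of them. Second, if ${e : W \rightarrow X}$ is epic and $X$ is in $\calA$, then ${e(V) = X}$ for some finitely generated subobject $V$ of $W$.

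\begin{definition}\label{DefProjectiveMap}
A map ${f : Y \rightarrow X}$ in $\calG$ is {\em projective} if it factors through every epimorphism with codomain $X$. An {\em effacement} of an object $X$ in $\calA$ is a projective epimorphism ${Y \rightarrow X}$ with $Y$ in $\calA$.
\end{definition}

An object is projective if and only if its identity is. Sums of parallel projective maps are projective, and so is ${f h}$ whenever $f$ is. The same holds for ${g f}$, as one sees by pulling back along $g$ an epimorphism onto the codomain of $g$. So the projective maps form a two-sided ideal. In particular, a map between finite sums is projective if all the entries of its matrix are.

The next result is essentially in \cite[Section~1.10]{Tohoku}; see also \cite{Roos06}.

\begin{proposition}\label{PropEffacements}
If products are exact in $\calG$ then every object of $\calA$ has an effacement.
\end{proposition}
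\begin{proof}
Let $X$ be in $\calA$ and let ${(e_i : Z_i \rightarrow X)}$ be a set of representatives for the epimorphisms onto $X$ with domain in $\calA$. The product ${\prod_i e_i}$ is epic by hypothesis, so its pullback ${e : W \rightarrow X}$ along the diagonal ${X \rightarrow \prod_i X}$ is epic. The map $e$ factors through each $e_i$, and every epimorphism onto $X$ restricts to some $e_i$. Hence $e$ is projective. Its restriction to a finitely generated subobject of $W$ that maps onto $X$ is an effacement.
\end{proof}

For the rest of this section, and throughout the next, we assume that products are exact in $\calG$.

\begin{lemma}\label{LemProjectiveLifts}
Let ${g : Z \rightarrow X}$ be an epimorphism in $\calA$. Every projective map ${f : W \rightarrow X}$ factors as ${f = g s}$ with $s$ projective. In particular, for every effacement ${p : Y \rightarrow X}$ there is a projective ${a : Y \rightarrow Y}$ such that ${p a = p}$.
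\end{lemma}
\begin{proof}
Let $q$ be an effacement of $Z$. As ${g q}$ is epic, ${f = g q t}$ for some $t$, and ${s = q t}$ is projective. For the last assertion take ${f = g = p}$.
\end{proof}

Taking $g$ to be an effacement we see that the projective maps form an idempotent ideal of $\calA$. If the endomorphism $a$ in the lemma could be chosen idempotent then its image would be a projective object mapping onto $X$. We cannot expect this, and so we look at the maps that $a$ fixes.

\section{Objects generated by fixed maps}
\label{SecFixed}

Equations of the form ${a h = h}$ are at the heart of the description of trace ideals in \cite{Whitehead, HerberaPrihoda}. Annihilators of maps of the form ${1 - a}$ are also used in \cite[Section~7]{MPSV}, to detect local finite presentability. We organize these equations by considering the part of an object that they generate; compare \cite[Section~2]{Menni}.

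\begin{definition}\label{DefFixed}
A map ${h : W \rightarrow Y}$ in $\calA$ is {\em fixed} if ${a h = h}$ for some projective ${a : Y \rightarrow Y}$. For $X$ in $\calG$, let ${\rmF X}$ be the sum of the images of all composites ${g h}$ with ${h : W \rightarrow Y}$ fixed and ${g : Y \rightarrow X}$ arbitrary. We write ${\ol{X} = X/\rmF X}$.
\end{definition}

Fixed maps are projective. If $h$ is fixed then so is ${h w}$ for any $w$ in $\calA$ for which the composite is defined. The direct sum of two fixed maps is fixed, so the family of images defining ${\rmF X}$ is directed.

\begin{lemma}\label{LemBasic}
The following hold:
\begin{enumerate}
\item For every ${u : X \rightarrow X'}$ we have ${u(\rmF X) \subseteq \rmF X'}$, with equality if $u$ is epic.
\item\label{ItmCover} If $V$ is in $\calA$ and ${u : V \rightarrow X}$ has image in ${\rmF X}$, then there is an epimorphism ${e : W \rightarrow V}$ in $\calA$ such that ${u e = g h}$ with $h$ fixed.
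\end{enumerate}
\end{lemma}
\begin{proof}
The inclusion in the first item is clear. Assume that $u$ is epic, and consider ${g : Y \rightarrow X'}$ and a map $h$ in $\calA$ with ${a h = h}$ for a projective ${a : Y \rightarrow Y}$. Then ${g a}$ is projective, so ${g a = u g'}$ for some $g'$. Hence ${g h = g a h = u (g' h)}$ has image in ${u(\rmF X)}$.

For the second item, the finitely generated ${u(V)}$ lies in the image of a single composite ${g h_0}$ with $h_0$ fixed. So the pullback of ${g h_0}$ along $u$ is an epimorphism onto $V$. Restrict it to a finitely generated subobject $W$ that still maps onto $V$, and let $h$ be the composite of $h_0$ with the other projection from $W$.
\end{proof}

By the first item, ${X \mapsto \ol{X}}$ is an additive functor that preserves epimorphisms, and ${\rmF \ol{X} = 0}$. We write $\ol{u}$ for its value at a map $u$. The next result says that passing to $\ol{X}$ does not create new fixed points.

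\begin{proposition}\label{PropMonic}
For every $Y$ in $\calA$ and every projective ${a : Y \rightarrow Y}$, the map ${1 - \ol{a} : \ol{Y} \rightarrow \ol{Y}}$ is monic.
\end{proposition}
\begin{proof}
It is enough to show that a finitely generated ${V \subseteq Y}$ such that ${(1-a)(V) \subseteq \rmF Y}$ is contained in ${\rmF Y}$. By Lemma~\ref{LemBasic}(\ref{ItmCover}) there are a map ${f : W \rightarrow Y}$ in $\calA$ with image $V$, a fixed ${h : W \rightarrow Z}$ and a ${g : Z \rightarrow Y}$ such that ${(1 - a) f = g h}$. Let ${b : Z \rightarrow Z}$ be projective with ${b h = h}$. Then
\[
\begin{pmatrix} a & g b \\ 0 & b \end{pmatrix}
\begin{pmatrix} f \\ h \end{pmatrix}
=
\begin{pmatrix} a f + g h \\ h \end{pmatrix}
=
\begin{pmatrix} f \\ h \end{pmatrix}
\]
and all the entries of the square matrix are projective. So the map ${W \rightarrow Y \oplus Z}$ with components $f$ and $h$ is fixed. Composing it with the projection onto $Y$ we obtain ${V \subseteq \rmF Y}$.
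\end{proof}

We record a variant that will be needed for semiartinian categories.

\begin{corollary}\label{CorMonic}
Let $V$ be an object of $\calA$ with ${\rmF V = 0}$, let ${q : Z \rightarrow V}$ be an effacement, and let ${\ol{q} : \ol{Z} \rightarrow V}$ be the induced map. For every ${t : V \rightarrow \ol{Z}}$, the endomorphism ${1 - \ol{q}\, t}$ of $V$ is monic.
\end{corollary}
\begin{proof}
The map ${t q : Z \rightarrow \ol{Z}}$ is projective. By Lemma~\ref{LemProjectiveLifts} it lifts along ${Z \rightarrow \ol{Z}}$ to a projective ${b : Z \rightarrow Z}$, so ${\ol{b} = t \ol{q}}$. Hence ${1 - t \ol{q}}$ is monic by Proposition~\ref{PropMonic}. If ${f = \ol{q}\, t f}$ then ${(1 - t \ol{q})\, t f = 0}$, so ${t f = 0}$ and therefore ${f = 0}$.
\end{proof}

The construction of a projective object in the next proof is Whitehead's \cite{Whitehead}, with finitely generated objects in place of free modules.

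\begin{theorem}\label{ThmCriterion}
A locally finitely generated Grothendieck category with exact products has enough projectives if and only if ${\ol{X} = 0}$ for every finitely generated $X$. In that case each finitely generated object is a quotient of a projective that is the colimit of a sequence of finitely generated objects.
\end{theorem}
\begin{proof}
Let $P$ be projective. Choose an epimorphism ${\rho : \bigoplus_i Y_i \rightarrow P}$ with each $Y_i$ in $\calA$, and a section $\sigma$ of it. If ${V \subseteq P}$ is finitely generated then $\sigma$ restricts to a map ${h : V \rightarrow Y}$ into a finite subsum $Y$. Let $\iota$ and $\pi$ be the inclusion of $Y$ and the projection onto it. The endomorphism ${a = \pi \sigma \rho \iota}$ factors through $P$, so it is projective, and ${a h = h}$. As $V$ is the image of ${\rho \iota h}$, we have ${V \subseteq \rmF P}$. So ${\ol{P} = 0}$, and then ${\ol{X} = 0}$ for every quotient $X$ of $P$.

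Conversely, assume that ${\ol{X} = 0}$ for every $X$ in $\calA$. Each such $X$ is then the codomain of an epimorphism ${g h}$ with $h$ fixed. A projective map into $X$ factors through this epimorphism. Therefore every projective map in $\calA$ is itself of the form ${g h}$ with $h$ fixed.

Let ${f : Y_{-1} \rightarrow X}$ be an effacement. Write ${f = g_0 h_0}$ with ${h_0 : Y_{-1} \rightarrow Y_0}$ fixed by a projective $a_0$. Recursively, write ${a_n = g_{n+1} h_{n+1}}$ with ${h_{n+1} : Y_n \rightarrow Y_{n+1}}$ fixed by a projective $a_{n+1}$. Then
\begin{equation}\label{EqWhitehead}
g_{n+1} h_{n+1} h_n = h_n
\end{equation}
for all ${n \geq 0}$. Let $P$ be the colimit of the sequence ${Y_{-1} \rightarrow Y_0 \rightarrow Y_1 \rightarrow \cdots}$ formed by the $h_n$. Any family of maps ${(w_n : Y_n \rightarrow M \mid n \geq 0)}$ such that
\begin{equation}\label{EqAlmostCompatible}
w_{n+1} h_{n+1} h_n = w_n h_n
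\end{equation}
determines a map ${P \rightarrow M}$ whose restriction to $Y_{n-1}$ is ${w_n h_n}$.

By \eqref{EqWhitehead}, the family ${w_n = g_0 g_1 \cdots g_n}$ satisfies \eqref{EqAlmostCompatible}. The resulting map ${P \rightarrow X}$ restricts to $f$ on $Y_{-1}$, so it is epic.

It remains to prove that $P$ is projective. Let ${e : M \rightarrow N}$ be epic and let ${v : P \rightarrow N}$ have restrictions ${v_n : Y_n \rightarrow N}$. Each ${v_n = v_{n+1} h_{n+1}}$ is projective, so it lifts along $e$. Let $w_0$ be a lift of $v_0$. Given a lift $w_n$ of $v_n$, choose any lift $w$ of $v_{n+1}$ and put
\[ w_{n+1} = w + (w_n - w h_{n+1})\, g_{n+1} . \]
As ${e (w_n - w h_{n+1}) = 0}$, this is again a lift of $v_{n+1}$, and \eqref{EqWhitehead} implies \eqref{EqAlmostCompatible}. The resulting map ${P \rightarrow M}$ is a lift of $v$.

Finally, every object is a quotient of a sum of objects of $\calA$, and hence of a projective.
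\end{proof}

\section{The successor of a Serre subcategory}
\label{SecSuccessor}

In this section $\calG$ is an arbitrary Grothendieck category. A {\em Serre subcategory} is a non-empty full subcategory closed under subobjects, quotients and extensions.

\begin{definition}\label{DefSuccessor}
The {\em successor} $\calS'$ of a Serre subcategory $\calS$ consists of the objects $X$ such that, for every sequence ${X_0 \supseteq X_1 \supseteq \cdots}$ of subobjects of $X$, all but finitely many of the quotients ${X_n/X_{n+1}}$ are in $\calS$.
\end{definition}

The successor contains $\calS$ and is closed under subobjects and quotients. It is also closed under extensions because, for ${U \subseteq X}$, there is an exact sequence
\[ 0 \rightarrow (X_n \cap U)/(X_{n+1} \cap U) \rightarrow X_n/X_{n+1} \rightarrow (X_n + U)/(X_{n+1} + U) \rightarrow 0 . \]

\begin{remark}[Comparison with the successor in a site]
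In \cite[Theorem~5.3]{Menni} the successor of a subcategory consists of the objects such that every monomorphism into them is invertible or has its domain in the subcategory. If `invertible' is read modulo $\calS$ then these are the objects that become simple or zero in ${\calG/\calS}$. A noetherian object is in $\calS'$ if and only if it is a finite extension of such objects.
\end{remark}

Let $\calK_{-1}$ consist of the zero objects. For an ordinal $\alpha$, let $\calK_{<\alpha}$ be the union of the $\calK_\beta$ with ${-1 \leq \beta < \alpha}$, and let $\calK_\alpha$ be the successor of $\calK_{<\alpha}$. An object $X$ {\em has Krull dimension} if it belongs to some $\calK_\alpha$, and then ${\Kdim X}$ is the least such $\alpha$. The objects with Krull dimension form a Serre subcategory.

The next two lemmas are classical, for posets \cite{Lemonnier} and for modules \cite{GordonRobson} respectively. We include proofs in order to have them in the present generality. By a {\em dense chain} in $X$ we mean a family of subobjects of $X$ that is ordered like $\Rat$.

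\begin{lemma}\label{LemDenseChain}
An object has Krull dimension if and only if it contains no dense chain. In particular, noetherian objects have Krull dimension.
\end{lemma}
\begin{proof}
If $X$ contains a dense chain then any strictly decreasing sequence in that chain has quotients that contain dense chains. It follows by induction on $\alpha$ that no object with a dense chain is in $\calK_\alpha$.

Now assume that $X$ does not have Krull dimension. Choose an $\alpha$ that exceeds the dimension of every subquotient of $X$ that has one. As $X$ is not in $\calK_\alpha$, some decreasing sequence of subobjects has two quotients outside $\calK_{<\alpha}$, and these do not have Krull dimension. So there is a ${U \subseteq X}$ such that neither $U$ nor ${X/U}$ has Krull dimension. Repeating the argument in $U$ and in ${X/U}$, and so on, we obtain a strictly increasing family of subobjects indexed by the dyadic rationals between $0$ and $1$.
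\end{proof}

\begin{lemma}\label{LemDirectedSums}
If $T$ has Krull dimension and is the sum of a directed family of subobjects in $\calK_\alpha$, with ${\alpha \geq 0}$, then $T$ is in $\calK_\alpha$.
\end{lemma}
\begin{proof}
Assume otherwise, and let ${M_0 \supseteq M_1 \supseteq \cdots}$ be a sequence in $T$ with infinitely many quotients outside $\calK_{<\alpha}$. We construct integers ${n_1 < n_2 < \cdots}$ and subobjects ${A_j \subseteq M_{n_j}}$ in $\calK_\alpha$ such that
\[ A_j \not\subseteq A_1 + \cdots + A_{j-1} + M_{n_j + 1} . \]
Suppose that this has been done below $j$ and let ${B = A_1 + \cdots + A_{j-1}}$, which is in $\calK_\alpha$. For all large $n$ the quotient ${(B \cap M_n)/(B \cap M_{n+1})}$ is in $\calK_{<\alpha}$. Choose such an ${n = n_j}$, larger than the previous ones, for which ${M_n/M_{n+1}}$ is not in $\calK_{<\alpha}$. Then ${M_n \not\subseteq B + M_{n+1}}$, for otherwise the modular law would make the two quotients isomorphic. As $M_n$ is the sum of its intersections with the members of the directed family, one of these intersections may be taken as $A_j$.

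For ${i > j}$ we have ${A_i \subseteq M_{n_j + 1}}$. So no $A_j$ is contained in the sum of the others. If we reindex the $A_j$ by the rationals then the subobjects ${\sum_{i \leq r} A_i}$, for ${r \in \Rat}$, form a dense chain in $T$. This contradicts Lemma~\ref{LemDenseChain}.
\end{proof}

We can now state what takes the place of a splitting.

\begin{proposition}\label{PropDrop}
Let $Z$ have Krull dimension, let ${\varphi : Z \rightarrow Z}$ be monic, and let ${q : Z \rightarrow Y}$ be such that ${q \varphi = 0}$. Then the following hold:
\begin{enumerate}
\item ${\Kdim q(V) < \Kdim V}$ for every non-zero ${V \subseteq Z}$.
\item For every ${s : Y \rightarrow Z}$, the endomorphism ${q s}$ of $Y$ is nilpotent.
\end{enumerate}
\end{proposition}
\begin{proof}
Let ${\alpha = \Kdim V}$ and let ${T = \sum_{n \geq 0} \varphi^n(V)}$. The finite partial sums are in $\calK_\alpha$, so $T$ is in $\calK_\alpha$ by Lemma~\ref{LemDirectedSums}. Since $\varphi$ is monic, all the quotients of the sequence
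\[ T \supseteq \varphi(T) \supseteq \varphi^2(T) \supseteq \cdots \]
are isomorphic to ${T/\varphi(T)}$. Hence ${T/\varphi(T)}$ is in $\calK_{<\alpha}$. The equation ${q \varphi = 0}$ shows that ${q(T)}$ is a quotient of ${T/\varphi(T)}$, and ${q(V) \subseteq q(T)}$. This proves the first item.

It follows that the dimensions of the subobjects ${(s q)^n(Z)}$ decrease strictly for as long as these subobjects are non-zero. So ${(s q)^n = 0}$ for some $n$, and then ${(q s)^{n+1} = 0}$.
\end{proof}

\section{Projectives from exact products}
\label{SecMain}

Proposition~\ref{PropMonic} supplies monic endomorphisms and Proposition~\ref{PropDrop} makes use of them. To bring the two together we need two effacements, one on top of the other.

\begin{theorem}\label{ThmMain}
Let $\calG$ be a locally finitely generated Grothendieck category in which every finitely generated object has Krull dimension. Then $\calG$ has exact products if and only if it has enough projectives.
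\end{theorem}
\begin{proof}
If there are enough projectives then there is a projective generator $P$. The functor ${\Hom(P,-)}$ preserves products, and it preserves and reflects epimorphisms. So products are exact.

Conversely, assume that products are exact and let $X$ be finitely generated. By Proposition~\ref{PropEffacements} there are effacements
\[ Z \xrightarrow{\ q\ } Y \xrightarrow{\ p\ } X . \]
As $p$ is projective and ${p q}$ is epic, there is an ${s : Y \rightarrow Z}$ such that ${p q s = p}$. By Lemma~\ref{LemProjectiveLifts} there is a projective ${b : Z \rightarrow Z}$ such that ${q b = q}$.

The object $\ol{Z}$ is finitely generated, so it has Krull dimension. Its endomorphism ${\varphi = 1 - \ol{b}}$ is monic by Proposition~\ref{PropMonic}, and ${\ol{q} \varphi = 0}$. By Proposition~\ref{PropDrop}, ${(\ol{q}\, \ol{s})^n = 0}$ for some $n$. Therefore
\[ \ol{p} = \ol{p}\, (\ol{q}\, \ol{s})^n = 0 \]
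and, since $\ol{p}$ is epic, ${\ol{X} = 0}$. Theorem~\ref{ThmCriterion} now applies.
\end{proof}

Recall that an object is {\em flat} if every epimorphism onto it is pure. It is proved in \cite[Section~5]{MPSV} that a locally finitely presented Grothendieck category has enough flat objects if and only if it has exact products. Locally noetherian categories are locally finitely presented, so Theorem~\ref{ThmMain} and Lemma~\ref{LemDenseChain} solve the problem of Cuadra and Simson for them.

\begin{corollary}\label{CorNoetherian}
For a locally noetherian Grothendieck category the following are equivalent:
\begin{enumerate}
\item Products are exact.
\item There are enough flat objects.
\item There are enough projectives.
\item Every noetherian object is a quotient of a projective that is a countable union of noetherian subobjects.
\end{enumerate}
\end{corollary}

One may also measure a category by its Gabriel dimension, which differs from the one above in that each stage is closed under arbitrary sums and extensions. We number it so that dimension zero means {\em semiartinian}: every non-zero object has a simple subobject. A finitely generated object of a semiartinian category may contain an infinite direct sum, so the next result is not a case of Theorem~\ref{ThmMain}.

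\begin{theorem}\label{ThmSemiartinian}
A semiartinian and locally finitely generated Grothendieck category with exact products has enough projectives.
\end{theorem}
\begin{proof}
Let ${\soc_\beta V}$ denote the transfinite socle series of an object $V$, with ${\soc_0 V = 0}$. The {\em Loewy length} of $V$ is the least $\beta$ such that ${\soc_\beta V = V}$. Recall that ${\soc_\beta U = U \cap \soc_\beta V}$ for ${U \subseteq V}$. Hence a monic endomorphism of $V$ induces a monic endomorphism of ${V/\soc_\beta V}$.

Suppose that ${\ol{X} \neq 0}$ for some finitely generated $X$, and let ${p : Y \rightarrow X}$ be an effacement. Among the finitely generated ${V \subseteq \ol{Y}}$ such that ${\ol{p}(V) = \ol{X}}$, choose one of least Loewy length. Let ${r : V \rightarrow \ol{X}}$ be the restriction of $\ol{p}$. As $V$ is non-zero and finitely generated, its Loewy length is a successor ${\beta + 1}$ and ${V/\soc_\beta V}$ has finite length. Also, ${\rmF V \subseteq \rmF \ol{Y} = 0}$.

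Let ${q : Z \rightarrow V}$ be an effacement. The composite ${Y \rightarrow X \rightarrow \ol{X}}$ is projective, so it factors as ${r q s}$ for some ${s : Y \rightarrow Z}$. Thus ${\ol{p} = r\, \ol{q}\, \ol{s}}$. Let ${t : V \rightarrow \ol{Z}}$ be the restriction of $\ol{s}$ and let ${\varphi = 1 - \ol{q}\, t}$. Then ${r \varphi = 0}$, and $\varphi$ is monic by Corollary~\ref{CorMonic}. The map that $\varphi$ induces on ${V/\soc_\beta V}$ is monic, hence invertible. So ${V = \varphi(V) + \soc_\beta V}$ and therefore ${r(\soc_\beta V) = \ol{X}}$. Some finitely generated subobject of ${\soc_\beta V}$ then maps onto $\ol{X}$, against the choice of $V$. We conclude by Theorem~\ref{ThmCriterion}.
\end{proof}

Proposition~\ref{PropGabrielOne} below shows that this result does not extend to the next Gabriel dimension.

\section{Idempotent ideals of rings with Krull dimension}
\label{SecRings}

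Let $R$ be a ring and let $I$ be an idempotent two-sided ideal. The right modules annihilated by $I$ form a localizing subcategory, and we denote the exact quotient functor by ${Q : \Mod R \rightarrow \calG_I}$. Besides its right adjoint, $Q$ has a fully faithful left adjoint $L$ with
\[ L Q N \cong N \otimes_R I \otimes_R I ; \]
see \cite{Ohtake} or \cite[Section~4]{MPSV}. This is the additive form of the coend formula for skeleta in \cite[Proposition~2.4]{Menni}, and the image of the counit is ${N I}$.

Recall that the {\em trace} of a module $M$ is the sum of the images of all the maps ${M \rightarrow R}$. The trace of a projective module is idempotent, and it is an old question, attributed in \cite{MPSV} to R.~Miller, to decide which idempotent ideals arise in this way.

\begin{lemma}\label{LemQuotient}
The following hold:
\begin{enumerate}
\item Products are exact in $\calG_I$.
\item If $N$ is a finitely generated module and ${N I = N}$ then ${Q N}$ is finitely generated.
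\item For every $P$ in $\calG_I$ we have ${(L P) I = L P}$. If $P$ is projective, or finitely generated, then so is ${L P}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $L$ preserves epimorphisms, $Q$ preserves epimorphisms and products, and ${Q L}$ is isomorphic to the identity. So a product of epimorphisms in $\calG_I$ is the image under $Q$ of a product of epimorphisms of modules, and is epic.

A directed family of subobjects of ${Q N}$ is the image of a directed family of submodules $N_i$ of $N$. If its sum is ${Q N}$ then ${N/\sum_i N_i}$ is annihilated by $I$. So ${N = N I \subseteq \sum_i N_i}$ and hence ${N = N_i}$ for some $i$.

By adjointness, ${L P}$ has no non-zero map to a module annihilated by $I$. So ${(L P) I = L P}$. The functor $L$ preserves projectives because $Q$ is exact. Finally, let $P$ be finitely generated and let ${L P}$ be a directed union of submodules $N_i$. Then ${Q N_i = Q L P}$ for some $i$, so ${L P/N_i}$ is annihilated by $I$ and must be zero.
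\end{proof}

The ring $R$ {\em has right Krull dimension} if the right module $R$ has Krull dimension. Ideals of such a ring need not be finitely generated, but idempotent ones come close enough.

\begin{lemma}\label{LemInterpolation}
If $R$ has right Krull dimension then $I$ is the sum of the finitely generated right ideals $J$ such that ${J I = J}$.
\end{lemma}
\begin{proof}
For finitely generated right ideals write ${A \prec B}$ if ${A \subseteq B I}$. This relation is transitive and implies ${A \subseteq B}$. If ${A \prec B}$ then ${A \subseteq (B I) I}$, so there is a finitely generated $C$ with ${A \prec C \prec B}$.

Let ${x \in I}$. Starting from ${x R \prec R}$ and interpolating, we obtain finitely generated right ideals $C_r$, indexed by the dyadic rationals in ${[0,1]}$, such that ${C_0 = x R}$ and ${C_r \prec C_s}$ for ${r < s}$. By Lemma~\ref{LemDenseChain}, ${C_r = C_s}$ for some ${r < s}$. This right ideal $J$ contains $x$ and satisfies ${J = J I \subseteq I}$.
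\end{proof}

\begin{theorem}\label{ThmRings}
Every idempotent ideal of a ring with right Krull dimension is the trace of a projective right module.
\end{theorem}
\begin{proof}
The generator ${Q R = Q I}$ of $\calG_I$ is the sum of the subobjects ${Q J}$ with $J$ as in Lemma~\ref{LemInterpolation}, and these are finitely generated by Lemma~\ref{LemQuotient}. So $\calG_I$ is locally finitely generated, and each finitely generated object is a quotient of a finite sum of objects ${Q J}$. The poset of subobjects of ${Q J}$ embeds in that of $J$, so ${Q J}$ has Krull dimension by Lemma~\ref{LemDenseChain}.

By Theorem~\ref{ThmMain} there is an epimorphism ${P \rightarrow Q R}$ with $P$ projective. The module ${L P}$ is projective, and its trace is contained in $I$ because ${(L P) I = L P}$. The cokernel of the transposed map ${L P \rightarrow R}$ is sent to zero by $Q$, so it is annihilated by $I$. That is, the image of this map contains $I$. Hence $I$ is the trace of ${L P}$.
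\end{proof}

Combining this with Whitehead's theorem we obtain a symmetric conclusion from a one-sided hypothesis.

\begin{corollary}
For an ideal $I$ of a right noetherian ring the following are equivalent:
\begin{enumerate}
\item $I$ is idempotent.
\item $I$ is the trace of a projective right module.
\item $I$ is the trace of a projective left module.
\end{enumerate}
\end{corollary}
\begin{proof}
Traces of projective modules are idempotent. The first item implies the second by Theorem~\ref{ThmRings}. It implies the third by the theorem of \cite{Whitehead} quoted in the introduction, applied to the opposite ring.
\end{proof}

\section{Examples}
\label{SecExamples}

We begin with the case where the splittings that we have avoided do exist. The conclusion is contained in \cite[Section~6]{MPSV}.

\begin{example}[Locally finite categories]\label{ExLocallyFinite}
Assume that products are exact in $\calG$ and that the objects of $\calA$ have finite length. Let ${p : Y \rightarrow X}$ be an effacement, and let $a$ be projective with ${p a = p}$. By Fitting's lemma, some power $a^n$ factors as a split epimorphism followed by a split monomorphism, through a summand $P$ on which $a$ is invertible. The identity of $P$ is then projective, and ${p(P) = X}$ because ${p a^n = p}$. So $\calG$ is generated by finitely generated projectives.
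\end{example}

Djament's question is whether the same conclusion holds for noetherian objects. It does not, so the countable unions in Corollary~\ref{CorNoetherian} are needed. The facts about group rings behind the next example are well known in the study of infinitely generated projective modules \cite{Akasaki, Whitehead, Linnell}.

\begin{example}[Exact products without finitely generated projectives]\label{ExDjament}
Let $\Gamma$ be a non-trivial finite perfect group, such as $A_5$. Let ${R = \Int \Gamma}$ and let $I$ be the augmentation ideal. It is idempotent because ${I/I^2}$ is the abelianization of $\Gamma$. The category $\calG_I$ is non-zero and it has exact products by Lemma~\ref{LemQuotient}. It is locally noetherian because its generator ${Q R}$ is noetherian.

Let $P$ be a finitely generated projective in $\calG_I$. By Lemma~\ref{LemQuotient}, ${M = L P}$ is a finitely generated projective ${\Int \Gamma}$-module with ${M/M I = 0}$. Swan proved that ${M \otimes \Rat}$ is a free ${\Rat \Gamma}$-module for every finitely generated projective ${\Int \Gamma}$-module $M$ \cite{Swan}. Its rank is the dimension of ${(M/M I) \otimes \Rat}$, which is zero. As $M$ is torsion-free, ${M = 0}$ and so ${P \cong Q M = 0}$. Hence $\calG_I$ has no non-zero finitely generated projective.
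\end{example}

We finish by showing that Theorems~\ref{ThmMain} and~\ref{ThmSemiartinian} have no common generalization to categories with Gabriel dimension. The example comes from an ideal that is pure on one side and is not a trace. Such ideals go back to \cite{JondrupTrosborg}, and their relevance to the problem of Cuadra and Simson is explained in \cite{MPSV}. What we add is the calculation of the dimension.

Let $k$ be a field and let $R$ be the $k$-algebra with generators ${e_0, e_1, \ldots}$ and relations
\[ e_i e_j = e_i \quad \textnormal{for } i < j . \]
The rewriting rules ${e_i e_j \mapsto e_i}$ are confluent, so $R$ has a basis consisting of the words whose indices are weakly decreasing from left to right. The non-empty words span an idempotent ideal $I$. Let $\calG$ be the category of right $R$-modules $N$ such that ${N I = N}$.

\begin{proposition}\label{PropGabrielOne}
The category $\calG$ is a locally finitely presented Grothendieck category of Gabriel dimension one. It has exact products and no non-zero projective.
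\end{proposition}
\begin{proof}
For any right module $N$, the relations show that ${N e_0 \subseteq N e_1 \subseteq \cdots}$ are submodules and that $e_{j+1}$ acts as the identity on ${N e_j}$. Therefore
\[ N I = \bigcup_j N e_j = \{ x \in N \mid x e_j = x \textnormal{ for some } j \} . \]
It follows that ${N \mapsto N I}$ is exact, and that $\calG$ is closed under submodules, quotients and sums. So $\calG$ is a Grothendieck category, generated by the finitely presented modules ${R/(1 - e_j) R}$. The exact functor ${N \mapsto N I}$ is right adjoint to the inclusion of $\calG$. Products in $\calG$ are obtained by applying it to products of modules, so they are exact.

Put ${N e_{-1} = 0}$. On ${N e_j/N e_{j-1}}$ the generator $e_i$ acts as zero for ${i < j}$, and as the identity for ${i > j}$. So this quotient is a module over the polynomial ring ${k[e_j]}$, regarded as a quotient of $R$, and all modules over that quotient belong to $\calG$. Every object of $\calG$ is thus the union of an increasing sequence of subobjects whose successive quotients are modules over polynomial rings in one variable. Hence $\calG$ has Gabriel dimension one.

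To rule out projectives we order the basis. For a basic word $w$, let ${\varepsilon(w)}$ be the sequence whose $i$-th term is the number of occurrences of $e_i$ in $w$. Compare these sequences lexicographically, starting from ${i = 0}$. Multiplying $w$ on the left by $e_j$ deletes the letters of index greater than $j$, adds one $e_j$, and leaves the letters of smaller index alone. So ${\varepsilon(u w) > \varepsilon(w)}$ for every non-empty word $u$.

Let $P$ be projective in $\calG$. As ${\Hom_R(P, N) = \Hom_R(P, N I)}$ is exact in $N$, the module $P$ is a summand of a free module. Since ${P = P I}$, the projection onto $P$ has a matrix ${(a_{\mu\lambda})}$ with entries in $I$. The coordinates of any ${y \in P}$ then satisfy
\[ y_\mu = \sum_\lambda a_{\mu\lambda}\, y_\lambda . \]
If ${y \neq 0}$, choose a word $w$ with least ${\varepsilon(w)}$ among the finitely many that occur in the coordinates of $y$. It occurs on the left of one of these equations, and it cannot occur on the right of any of them. So ${P = 0}$.
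\end{proof}

\end{document}
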